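\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
{\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\hD}{\hat{\mathrm D}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\ph}{\varphi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

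\par\noindent{\LARGE\bf Direct and inverse problems on conservation laws\\[1mm] for water waves\par}

\vspace{6mm}\par\noindent\hspace*{5mm}\parbox{150mm}{\small
The local conservation laws and the generalized symmetries of the irrotational water-wave problem are classified in every space dimension, with and without surface tension, and with no bound on the order. In three dimensions the twelve conservation laws found by Benjamin and Olver in 1982 span all conservation laws of gravity waves, and exactly eleven remain in the presence of surface tension. All generalized symmetries are point symmetries. In dimensions three and higher we also treat an arbitrary pressure law on the free surface. We determine all possible conservation-law characteristics and the pressure laws admitting each of them. No pressure law has more conservation laws than pure gravity.
\par}\vspace{4mm}
\begin{center}
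Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Conservation laws are among the few exact tools available for nonlinear water waves. They provide a priori bounds and tests for numerical schemes, and they guide the derivation of approximate models. Several such models, including the Korteweg--de Vries equation, have infinitely many conservation laws. It is therefore natural to ask how many the full free-boundary problem has.

Benjamin and Olver~\cite{BO} computed the point symmetries of this problem and used its Hamiltonian structure~\cite{Za} to derive conservation laws from them. For gravity waves they obtained eight laws in two dimensions and twelve in three; see also~\cite{LH}. One of these is lost when surface tension is present. Olver~\cite{O83} then proved that the list of eight laws for two-dimensional waves without surface tension is complete. His proof rests on complex analysis. As far as we know, the completeness of the three-dimensional list has remained open.

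\begin{problem*}
Find all local conservation laws and all generalized symmetries, of any order, of the water-wave problem in three dimensions, with and without surface tension.
\end{problem*}

Related work does not answer this question. Shevyakov~\cite{Sh} recently classified the local conservation laws and symmetries of the three-dimensional Euler equations in the primitive variables. That setting has no free surface, and the velocity potential is not one of its variables. Obstructions to the integrability of two-dimensional water waves have been found by normal-form methods~\cite{CW}. The additional constants of motion constructed in~\cite{DDLZ} come from singularities of the analytic continuation of the flow and are not integrals of local densities.

We solve the problem in every dimension $n\geqslant2$. The space of conservation laws has dimension $\frac12n(n+3)+3$ without surface tension and $\frac12n(n+3)+2$ with it, and there are no higher symmetries (Theorem~\ref{thm:Main}). The laws themselves are known for $n=2,3$, and so is their completeness for $n=2$ without surface tension. The contribution here is the completeness in the remaining cases, the absence of higher symmetries, and the extension to arbitrary pressure laws (Theorem~\ref{thm:CL}).

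The approach comes from the inverse problem on conservation laws as formulated by Popovych and Bihlo~\cite{PB}. There the data of a conservation law are not its current but its reduced characteristic with respect to a Kovalevskaya form. The condition for being a characteristic is read as a linear constraint on the equation, and it is analysed with the Lagrange identity and by splitting with respect to arbitrary quantities. The water-wave problem is not a local evolution system, so this does not apply to it directly. It consists, however, of two equations in solved form: the Laplace equation in the fluid and one underdetermined equation on the surface. The characteristic of a conservation law lives in the fluid and does not depend on the surface. The arbitrary quantities for splitting are then the shape of the surface and all its time derivatives.

Section~\ref{sec:CL} contains the definitions, and Section~\ref{sec:Char} reduces conservation laws to their characteristics. In Section~\ref{sec:Harm} we describe harmonic differential functions and their traces on the surface. The determining system is solved in Section~\ref{sec:Det}. The inverse problem for pressure laws is the subject of Section~\ref{sec:Inv}, and gravity--capillary waves are treated in Section~\ref{sec:GC}. Section~\ref{sec:Persp} lists questions that remain open.

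\section{Conservation laws of free-boundary problems}\label{sec:CL}

Let $X=(x,z)\in\mathbb R^n$, where $x=(x_1,\dots,x_{n-1})$ and $z=X_n$. The fluid lies below the surface $S\colon z=\eta(t,x)$ and has the velocity potential $\ph(t,X)$.

\begin{notation*}
The total derivatives in the fluid are $\D_t$ and $\nabla=(\nabla_x,\D_z)=(\D_1,\dots,\D_n)$, with the spatial divergence $\Div$ and the Laplacian~$\Delta$. The total derivatives on the surface are $\hD_t$ and $\hn=(\hD_1,\dots,\hD_{n-1})$, with the spatial divergence~$\dv$. A \emph{surface divergence} is an expression $\hD_tT+\dv Y$. We put
\[
N=(-\hn\eta,1),\qquad W=|N|,\qquad H=\ph_t+\tfrac12|\nabla\ph|^2 .
\]
The Cauchy data of a function~$f$ on~$S$ are $f_S=f|_{z=\eta}$ and $f_N=N\cdot(\nabla f)_S$, and $\Phi=\ph_S$. An asterisk in the subscript denotes the Fr\'echet derivative, a dagger denotes the formal adjoint, and $\mathsf E$ is the Euler operator with respect to~$\eta$ in the variables $(t,x)$.
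\end{notation*}

We study the class of free-boundary problems
\begin{equation}\label{eq:WW}
\cW_\Pi\colon\qquad \Delta\ph=0,\qquad \ph_N=\eta_t,\qquad H_S+\Pi=0 .
\end{equation}
Its arbitrary element, the \emph{pressure law}~$\Pi$, is a smooth function of $t$, $x$, $\eta$ and finitely many $x$-derivatives of~$\eta$. Gravity--capillary waves correspond to
\begin{equation}\label{eq:GC}
\Pi=g\eta-\sigma\kappa,\qquad \kappa=\dv(\hn\eta/W),
\end{equation}
with real constants $g$ and~$\sigma$. As in~\cite{BO,O83}, a conservation law may have a flux through the bottom or other fixed boundaries, so their shape plays no role.

The Laplace equation is in the Kovalevskaya form with respect to~$z$. Its parametric derivatives are $\ph_{k,\alpha}=\p_t^k\p_X^\alpha\ph$ with $\alpha_n\leqslant1$, and we write $\ph_k=\p_t^k\ph$. Let $\cB$ be the algebra of smooth functions of $t$, $X$ and finitely many~$\ph_{k,\alpha}$.

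For a harmonic function~$f$ the chain rule gives
\begin{gather}
(\D_zf)_S=\frac{f_N+\hn\eta\cdot\hn f_S}{W^2},\quad
(\nabla_xf)_S=\hn f_S-(\D_zf)_S\hn\eta,\quad
(\D_zf)_N=-\dv(\nabla_xf)_S,\label{eq:Space}\\
(\D_tf)_S=\hD_tf_S-\eta_t(\D_zf)_S,\qquad
(\D_tf)_N=\hD_tf_N+\dv\big(\eta_t(\nabla_xf)_S\big).\label{eq:Time}
\end{gather}
Iterating~\eqref{eq:Space}, we associate with each operator $P=\sum p^\alpha\nabla^\alpha$ two differential operators $P^{\rm D}$ and~$P^{\rm N}$ in~$\hn$ such that
\[
(Pf)_S=P^{\rm D}f_S+P^{\rm N}f_N\quad\mbox{for harmonic } f .
\]
Their coefficients are linear in the $p^\alpha_S$ and otherwise depend only on $x$-derivatives of~$\eta$. For example, $(\xi\cdot\nabla+\mu)^{\rm N}=\xi\cdot N/W^2$.

Thus all derivatives of~$\ph$ on~$S$ are expressed through derivatives of $\Phi$, $\ph_N$ and~$\eta$. After the substitution $\ph_N=\eta_t$, the boundary conditions reduce to one equation for two functions,
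\begin{equation}\label{eq:Surface}
\Phi_t=F:=\eta_t(\ph_z)_S-\tfrac12|\nabla\ph|^2_S-\Pi,\qquad
|\nabla\ph|^2_S=|\hn\Phi|^2+\frac{\eta_t^2-(\hn\eta\cdot\hn\Phi)^2}{W^2}.
\end{equation}
Its parametric derivatives are $\eta_{k,\beta}=\p_t^k\p_x^\beta\eta$ and $\p_x^\beta\Phi$. Let $\cS$ be the algebra of smooth functions of $t$, $x$ and finitely many of these. Elements of $\cB$ and~$\cS$ are defined for all values of their arguments. The trace $f\mapsto f_S$ maps $\cB$ to~$\cS$.

\begin{definition}\label{def:CL}
A \emph{conserved current} of $\cW_\Pi$ consists of $(\rho,J)\in\cB^{1+n}$ and $(T,Y)\in\cS^n$ such that
\begin{equation}\label{eq:CL}
\D_t\rho+\Div J=0,\qquad J_S\cdot N-\rho_S\eta_t=\hD_tT+\dv Y .
\end{equation}
Write $(\rho,J)$ as a horizontal $n$-form~$\omega$ and $(T,Y)$ as a horizontal $(n-1)$-form~$\theta$, so that \eqref{eq:CL} reads ${\rm d}\omega=0$, $\omega_S={\rm d}\theta$. The current is \emph{trivial} if $\omega={\rm d}\alpha$ and $\theta=\alpha_S+{\rm d}\beta$ for some forms $\alpha$ and~$\beta$ with coefficients in $\cB$ and~$\cS$, respectively. The space $\mathrm{CL}(\cW_\Pi)$ of \emph{conservation laws} is the quotient of the space of conserved currents by the trivial ones.
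\end{definition}

By~\eqref{eq:CL}, the quantity $\int_{z<\eta}\rho\,{\rm d}X+\int T\,{\rm d}x$ changes only through fixed boundaries. We call $J_S\cdot N-\rho_S\eta_t$ the \emph{outflow} of $(\rho,J)$. The case $\rho=0$ gives conserved surface densities of the kind considered in~\cite{BO,O83}: the time derivative of~$T$ is a spatial divergence plus the normal component of a divergence-free field.

We use two forms of the algebraic Poincar\'e lemma. First, on a free jet space a function is a divergence if and only if the Euler operator annihilates it, and a null divergence is a total curl \cite[Theorems~4.7 and~4.24]{O93}. Second, both statements hold for expressions that are linear in auxiliary arbitrary functions and have coefficients in $\cB$ or~$\cS$, the Euler operator being taken with respect to the auxiliary functions~\cite{KV}.

The \emph{time order} $\ord f$ of $f\in\cS$ is the greatest $k\geqslant1$ such that $f$ depends on some~$\eta_{k,\beta}$. If there is no such~$k$, we put $\ord f=0$. For $k\geqslant1$ let
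\[
f^{(k)}=\sum_\beta\frac{\p f}{\p\eta_{k,\beta}}\hn^\beta .
\]
The operators $\hD_i$ do not raise the time order. Since $\ord F=1$,
\begin{equation}\label{eq:Shift}
\ord\hD_tf\leqslant k+1\quad\mbox{and}\quad(\hD_tf)^{(k+1)}=f^{(k)}\qquad\mbox{if}\quad\ord f\leqslant k,\quad k\geqslant1 .
\end{equation}

\begin{lemma}\label{lem:Orders}
The Cauchy data $u_k=(\ph_k)_S$ and $w_k=(\ph_k)_N$ satisfy
\[
\ord u_k\leqslant k,\qquad \ord(w_k-\eta_{k+1,0})\leqslant k,\qquad u_k^{(k)}=-\frac{k\eta_t}{W^2}\quad(k\geqslant1).
\]
\end{lemma}

\begin{proof}
We have $u_0=\Phi$, $w_0=\eta_t$ and $u_1=-\frac12|\nabla\ph|_S^2-\Pi$, so $u_1^{(1)}=-\eta_t/W^2$ by~\eqref{eq:Surface}. Now apply \eqref{eq:Time} with $f=\ph_k$ and use induction. The trace $(\nabla\ph_k)_S$ has time order at most $k+1$, which gives the two bounds. Moreover, $(\D_z\ph_k)_S^{(k+1)}=W^{-2}$, and hence $u_{k+1}^{(k+1)}=u_k^{(k)}-\eta_t/W^2$ for $k\geqslant1$.
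\end{proof}

In particular, the functions $V:=(\nabla_x\ph)_S$ and $a:=(\D_zH)_S=(\ph_{tz}+\nabla\ph\cdot\nabla\ph_z)_S$ satisfy
\begin{equation}\label{eq:Va}
\ord V\leqslant1,\qquad \ord a=2,\qquad a^{(2)}=W^{-2}.
\end{equation}

\section{Characteristics of conservation laws}\label{sec:Char}

Let $v$ and~$h$ be variations of $\ph$ and~$\eta$. The linearization of~\eqref{eq:WW} has the well-known form (see, e.g.,~\cite{La})
\begin{equation}\label{eq:Lin}
\Delta v=0,\qquad v_N=\hD_th+\dv(Vh),\qquad
\ell(v_S,h):=\hD_tv_S+V\cdot\hn v_S+ah+\Pi_*h=0 .
\end{equation}
The second equation follows from the last formula in~\eqref{eq:Space}. The third uses the fact that $\D_t+\nabla\ph\cdot\nabla$ is tangent to~$S$ and restricts there to $\hD_t+V\cdot\hn$. The variation of~$\Phi$ is $v_S+(\ph_z)_Sh$, and $\ell$ is the linearization of $\Phi_t-F$.

For $\Lambda=\Pi_*$ or $\Lambda=\Pi_*^\dag$ consider the \emph{determining system} for $(Q,R)\in\cB\times\cS$,
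\begin{subequations}\label{eq:Det}
\begin{gather}
\Delta Q=0,\label{eq:DetA}\\
Q_N=\hD_tR+\dv(VR),\label{eq:DetB}\\
\hD_tQ_S+V\cdot\hn Q_S+aR+\Lambda R=0 .\label{eq:DetC}
\end{gather}
\end{subequations}
Its solutions for $\Lambda=\Pi_*$ are, by definition, the \emph{generalized symmetries} of~$\cW_\Pi$ in evolutionary form.

The \emph{characteristic} of a conserved current is the variational derivative $Q=\delta J^n/\delta\ph_z\in\cB$. Here $\ph$ and~$\ph_z$ are treated as independent functions of $(t,x)$. This is the reduced characteristic of $(\rho,J)$ for the Laplace equation in the sense of~\cite{MA,PB}. For a function~$\ph$ that is not harmonic, $\D_t\rho+\Div J$ is the Fr\'echet derivative of~$J^n$ with respect to~$\ph_z$, applied to~$\Delta\ph$. Integration by parts therefore gives a current $(\check\rho,\check J)$ that coincides with $(\rho,J)$ for harmonic~$\ph$ and satisfies
\begin{equation}\label{eq:CharForm}
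\D_t\check\rho+\Div\check J=Q\,\Delta\ph\quad\mbox{for all }\ph .
\end{equation}

\begin{proposition}\label{pro:Char}
For the characteristic~$Q$ of a conserved current of $\cW_\Pi$ there exists $R\in\cS$ such that $(Q,R)$ satisfies~\eqref{eq:Det} with $\Lambda=\Pi_*^\dag$. The current is trivial if and only if $Q=0$.
\end{proposition}

\begin{proof}
Linearize~\eqref{eq:CharForm} at a harmonic~$\ph$ in an arbitrary direction~$v$. Subtracting the Lagrange identity $\Div(Q\nabla v-v\nabla Q)=Q\Delta v-v\Delta Q$, we get
\[
\D_t(\check\rho_*v)+\Div(\check J_*v-Q\nabla v+v\nabla Q)=v\,\Delta Q .
\]
The Euler operator with respect to~$v$ gives~\eqref{eq:DetA}. The current on the left is then a null divergence, and hence a total curl. The outflow of a total curl is a surface divergence, because the trace commutes with~${\rm d}$. So for harmonic~$v$ the outflow of $(\rho_*v,J_*v)$ equals $Q_Sv_N-Q_Nv_S$ up to a surface divergence.

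Let $(v,h)$ satisfy~\eqref{eq:Lin}. Since $\D_zJ^n=-\D_t\rho-\sum_{i<n}\D_iJ^i$, the variation of the outflow of $(\rho,J)$ is
\[
(J_*v)_S\cdot N-(\rho_*v)_S\eta_t-\hD_t(h\rho_S)-\sum_{i<n}\hD_i(hJ^i_S).
\]
By~\eqref{eq:CL} this is a surface divergence. Consequently $Q_S\big(\hD_th+\dv(Vh)\big)-Q_Nv_S$ is a surface divergence whenever $\ell(v_S,h)=0$. The last equation is solved for $\hD_tv_S$. Integrating by parts, we find $R\in\cS$ such that
\[
Q_S\big(\hD_th+\dv(Vh)\big)-Q_Nv_S-R\,\ell(v_S,h)
\]
is a surface divergence for arbitrary $v_S$ and~$h$. The Euler operators with respect to $v_S$ and~$h$ give \eqref{eq:DetB} and~\eqref{eq:DetC} with $\Lambda=\Pi_*^\dag$.

If the current is trivial, then $J^n$ is a divergence in $(t,x)$, so $Q=0$. Conversely, let $Q=0$. By~\eqref{eq:CharForm}, $\omega={\rm d}\alpha$, and after subtracting a trivial current we have $\omega=0$. Then $(T,Y)$ is a conserved current of the equation~\eqref{eq:Surface} alone. As in~\eqref{eq:CharForm}, there is~$\check Y$, equal to~$Y$ on solutions, such that
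\[
\hD_tT+\dv\check Y=R\,(\Phi_t-F)\quad\mbox{for all }\Phi,\ \eta,\qquad R:=\delta T/\delta\Phi\in\cS .
\]
Linearizing at a solution shows that $R\,\ell(v_S,h)$ is a surface divergence. Hence
\[
\hD_tR+\dv(VR)=0,\qquad aR+\Pi_*^\dag R=0 .
\]
By \eqref{eq:Shift} and~\eqref{eq:Va}, the first equation forces $\ord R=0$. The coefficient of~$\eta_{tt}$ in the second is then $R/W^2$, so $R=0$. Thus $(T,\check Y)$ is a null divergence and $\theta={\rm d}\beta$.
\end{proof}

\section{Harmonic differential functions}\label{sec:Harm}

For $Q\in\cB$ put $P_k=\sum_\alpha(\p Q/\p\ph_{k,\alpha})\nabla^\alpha$. The chain rule gives
\begin{equation}\label{eq:Chain}
Q_S^{(l)}=\sum_k\big(P_k^{\rm D}\circ u_k^{(l)}+P_k^{\rm N}\circ w_k^{(l)}\big),\qquad l\geqslant1 .
\end{equation}
Our aim in this section is to recover $P_k$ from~$P_k^{\rm N}$.

The next lemma extends to the parameter~$t$ the known linearity of the symmetries of the Laplace equation~\cite{SS}. Let $\mathcal C=\{\zeta\in\mathbb C^n\mid\zeta\cdot\zeta=0\}$. The monomials $\zeta^\alpha$ with $\alpha_n\leqslant1$ form a basis of the polynomial functions on~$\mathcal C$.

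\begin{lemma}\label{lem:Linear}
Let $n\geqslant3$, $Q\in\cB$ and $\Delta Q=0$. Then $Q=\psi(t,X)+\sum_kP_k\ph_k$, and the coefficients of the~$P_k$ depend only on $(t,X)$.
\end{lemma}

\begin{proof}
For $\zeta\in\mathcal C$ the vector field $\p_{k,\zeta}=\sum_\alpha\zeta^\alpha\p/\p\ph_{k,\alpha}$ satisfies $\p_{k,\zeta}\D_i=(\D_i+\zeta_i)\p_{k,\zeta}$ for $i=1,\dots,n$. Hence $M=\p_{k,\zeta}\p_{l,\zeta'}Q$, which is polynomial on $\mathcal C\times\mathcal C$, satisfies
\[
2(\zeta\cdot\zeta')M+2(\zeta+\zeta')\cdot\nabla M+\Delta M=0 .
\]
The homogeneous component of~$M$ of highest degree in $(\zeta,\zeta')$ is therefore annihilated by multiplication by $\zeta\cdot\zeta'$. For $n\geqslant3$ the variety $\mathcal C\times\mathcal C$ is irreducible, and $\zeta\cdot\zeta'$ does not vanish identically on it. So $M=0$, that is, all second derivatives of~$Q$ with respect to the $\ph_{k,\alpha}$ vanish.
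\end{proof}

For $n=2$ there are nonlinear solutions. Put $y=x+\mathrm iz$ and $p_{k,j}=\p_y^j\ph_k$ for $j\geqslant1$. We call a function of $(t,y,p)$ \emph{entire} if it involves finitely many~$p_{k,j}$, is smooth, and is holomorphic in $(y,p)$ for all values of these variables.

\begin{lemma}\label{lem:Holom}
Let $n=2$, $Q\in\cB$ and $\Delta Q=0$. Then $Q=\sum_kC_k(t)\ph_k+2\re G$ with an entire function~$G$.
\end{lemma}

\begin{proof}
In the coordinates $(t,y,\ph_k,p_{k,j})$,
\[
\D_{\bar y}=\p_{\bar y}+\sum_k\bar p_{k,1}\p_{\ph_k}+\sum_{k,j}\bar p_{k,j+1}\p_{\bar p_{k,j}} .
\]
Commuting $\D_{\bar y}$ with $\p_{\bar p_{k,j}}$ and descending in~$j$ shows that every function annihilated by $\D_{\bar y}$ is entire. In particular, it does not depend on the~$\ph_k$. By the conjugate statement, $\D_{\bar y}Q$ is annihilated by $\p_y$, $\p_{\ph_k}$ and~$\p_{p_{k,j}}$. These operators commute with $\D_{\bar y}$, so $Q_y$, $Q_{\ph_k}$ and $Q_{p_{k,j}}$ are entire. Being real, $Q_{\ph_k}$ is a function $C_k(t)$. Then $Q-\sum C_k\ph_k$ is pluriharmonic in $(y,p)$, and hence it is the real part of an entire function.
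\end{proof}

Still for $n=2$, let $\tau=1+\mathrm i\eta_x$, so that $\nu=\tau/W$ is the unit tangent of~$S$. For a real harmonic~$f$ with $f_S=0$, the formulas~\eqref{eq:Space} give $(\p_yf)_S=-\frac{\mathrm i}2f_N/\tau$. On traces of holomorphic functions, $\p_y$ acts as $\tau^{-1}\hD_x$. Therefore
\begin{equation}\label{eq:PlaneN}
(\p_y^j)^{\rm N}=-\tfrac{\mathrm i}2(\tau^{-1}\hD_x)^{j-1}\circ\tau^{-1}.
\end{equation}
A pressure law with $n=2$ is called \emph{geometric} if it is a function of the curvature~$\kappa$ and its arc-length derivatives.

\begin{lemma}\label{lem:Plane}
Let $n=2$ and let $\Pi$ be geometric. If an entire function~$A$, an integer $r\geqslant1$ and a real function $c(t)$ satisfy $\im(A_S\bar\nu^r)=c\,\eta_t/W$ in~$\cS$, then $A=0$ and $c=0$.
\end{lemma}

\begin{proof}
Fix a jet of a solution at a point $(t,y)$ of the surface. Rotations about~$y$ through small angles~$\vartheta$ preserve $\cW_\Pi$. They fix $t$, $y$ and the normal velocity $\eta_t/W$. With $s=e^{-\mathrm i\vartheta}$, they replace $p_{k,j}$ by $s^jp_{k,j}$ and $\bar\nu$ by $s\bar\nu$. Hence the function
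\[
s\mapsto s^r\bar\nu^rA\big(t,y,(s^jp_{k,j})\big),
\]
which is holomorphic on~$\mathbb C$, has constant imaginary part on an arc of the unit circle. By analyticity this holds on the whole circle, so the function is constant. It vanishes at $s=0$. Thus $A_S=0$, and then $c=0$.

It remains to show that $A_S=0$ implies $A=0$. We use induction on the number of variables~$p_{k,j}$ in~$A$. If there are none, the claim is clear, since $x+\mathrm i\eta$ is arbitrary. Otherwise let $p_{k,j}$ be the lexicographically greatest of them. By Lemma~\ref{lem:Orders} and~\eqref{eq:PlaneN}, its trace is an affine function of $\eta_{k+1,j-1}$ with slope $-\frac{\mathrm i}2\tau^{-j}\ne0$. The traces of the smaller variables do not depend on $\eta_{k+1,j-1}$. So, with the other arguments fixed at their traces, $A$ vanishes on a real line in the $p_{k,j}$-plane, and hence on the whole plane. All Taylor coefficients of~$A$ with respect to~$p_{k,j}$ thus have zero trace, and they vanish by the induction hypothesis.
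\end{proof}

\begin{proposition}\label{pro:Trace}
Let either $n\geqslant3$, or $n=2$ with $\Pi$ geometric. Let $Q\in\cB$ and $\Delta Q=0$.
\begin{enumerate}\itemsep=0ex
\item[\rm(i)] If $P_k^{\rm N}$ is a multiplication operator, then $P_k=\xi\cdot\nabla+\mu$ with $\xi\in\cB^n$ and $\mu\in\cB$.
\item[\rm(ii)] If $P_k^{\rm N}=c(t)\eta_t/W^2$, then $c=0$ and $P_k$ is multiplication by a function of~$t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\geqslant3$. By Lemma~\ref{lem:Linear}, the coefficients of~$P_k$ do not depend on the surface. Fix $(t,X_0)$, and let $P(\zeta)$ be the full symbol of~$P_k$ at this point. Take for~$S$ a plane through~$X_0$ with an arbitrary normal $N=(-\hn\eta,1)$. For $\zeta\in\mathcal C$ let $\zeta'=\zeta-2(\zeta\cdot N)N/W^2$ be its mirror image. The function
\[
f=e^{\zeta\cdot(X-X_0)}-e^{\zeta'\cdot(X-X_0)}
\]
is harmonic and vanishes on~$S$, and $f_N=2\zeta\cdot N$ at~$X_0$. If $P_k^{\rm N}$ is multiplication by~$\gamma$, then $P(\zeta)-P(\zeta')=2\gamma\,\zeta\cdot N$. The right-hand side is linear in~$\zeta$. So each homogeneous component of~$P$ of degree at least two is invariant on~$\mathcal C$ under a dense set of reflections, and hence under $\mathrm O(n)$. Its average over $\mathrm O(n)$ is divisible by $\zeta\cdot\zeta$, so the component vanishes. This proves~(i).

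In case~(ii) we obtain $\xi\cdot N=c\eta_t$. Splitting with respect to $\eta_t$ and $\hn\eta$ gives $c=0$ and $\xi=0$. The terms of $\Delta Q=0$ that contain $\nabla\ph_k$ then give $\nabla\mu=0$.

Let $n=2$, and let $r\geqslant1$ be the greatest~$j$ with $G_{p_{k,j}}\ne0$, if such a $j$ exists. By~\eqref{eq:PlaneN}, $P_k^{\rm N}$ has order at most $r-1$, and the coefficient of $\hD_x^{r-1}$ is $W^{-r}\im(G_{p_{k,r}}\bar\nu^r)_S$. In case~(i), Lemma~\ref{lem:Plane} excludes $r\geqslant2$. In case~(ii), the same lemma with $r=1$ gives $c=0$ and $G_{p_{k,1}}=0$, so $P_k=C_k(t)$.
\end{proof}

\section{Solution of the determining system}\label{sec:Det}

We say that the problem $\cW_\Pi$ is \emph{admissible} if either $n\geqslant3$, or $n=2$ and $\Pi-g\eta$ is geometric for some constant~$g$. The problem with the pressure law~\eqref{eq:GC} is admissible for every $n\geqslant2$.

\begin{theorem}\label{thm:Order}
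If $\cW_\Pi$ is admissible, then every solution of~\eqref{eq:Det} has the form
\begin{equation}\label{eq:Point}
Q=c\ph_t+\xi\cdot\nabla\ph+\mu\ph+\psi,\qquad R=c\eta_t-\xi_S\cdot N,
\end{equation}
where $c$ depends only on~$t$, and $\xi$, $\mu$ and~$\psi$ depend only on $(t,X)$.
\end{theorem}

\begin{proof}
For $n=2$ we first pass to the freely falling frame
\begin{equation}\label{eq:Fall}
\tilde z=z+\tfrac12gt^2,\qquad \tilde\eta=\eta+\tfrac12gt^2,\qquad \tilde\ph=\ph+gtz+\tfrac16g^2t^3 .
\end{equation}
Here $\tilde H=H+gz$, so $\Pi$, $a$ and~$\Lambda$ are replaced by $\Pi-g\eta$, $a+g$ and $\Lambda-g$. The system~\eqref{eq:Det} and the form~\eqref{eq:Point} are preserved. We may thus assume that $\Pi$ is geometric, and Proposition~\ref{pro:Trace} applies in all cases.

Let $m\geqslant1$ be minimal such that $Q$ involves only $\ph_{k,\alpha}$ with $k\leqslant m$. By Lemma~\ref{lem:Orders}, $\ord Q_N\leqslant m+1$. If $\ord R=k>m$, then by~\eqref{eq:Shift} $\hD_tR$ is the only term of time order $k+1$ in~\eqref{eq:DetB}, which is impossible. Hence $\ord R\leqslant m$. The coefficients of~$\Lambda$ have time order zero, so $\ord(aR+\Lambda R)\leqslant\max(m,2)$. The same argument applied to~\eqref{eq:DetC} now gives
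\begin{equation}\label{eq:OrdQ}
\ord Q_S<\max(m,2).
\end{equation}

In particular, $Q_S^{(m+1)}=0$. By \eqref{eq:Chain} and Lemma~\ref{lem:Orders}, this says that $P_m^{\rm N}=0$. Proposition~\ref{pro:Trace}(ii) shows that $P_m$ is multiplication by a function $c(t)$. Using \eqref{eq:Chain} and Lemma~\ref{lem:Orders} again, we obtain
\begin{equation}\label{eq:Sub}
Q_S^{(m)}=-\frac{mc\,\eta_t}{W^2}+P_{m-1}^{\rm N}.
\end{equation}
If $m\geqslant2$, the left-hand side vanishes by~\eqref{eq:OrdQ}. Then Proposition~\ref{pro:Trace}(ii) gives $c=0$, contrary to the minimality of~$m$. Therefore $m=1$, and $Q-c\ph_t$ contains no time derivatives.

We have $Q_N^{(2)}=c$, and~\eqref{eq:DetB} gives $R^{(1)}=c$. Thus $R=c\eta_t+R_0$ with $\ord R_0=0$. The terms of time order two in~\eqref{eq:DetC} give $Q_S^{(1)}+R/W^2=0$, in view of~\eqref{eq:Va}. By~\eqref{eq:Sub} this means
\[
P_0^{\rm N}=-R_0/W^2 .
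\]
Proposition~\ref{pro:Trace}(i) yields $P_0=\xi\cdot\nabla+\mu$ and $R_0=-\xi_S\cdot N$. For $n\geqslant3$, Lemma~\ref{lem:Linear} completes the proof.

For $n=2$ we now know that $G=G(t,y,p)$ with $p=p_{0,1}$, and that $P_0^{\rm N}=\im(G_p/\tau)_S$ has time order zero. Differentiate this function with respect to~$\eta_t$, using $\p p_S/\p\eta_t=-\frac{\mathrm i}2\tau^{-1}$. The result is $\im(\mathrm iG_{pp}\bar\nu^2)_S=0$. By Lemma~\ref{lem:Plane}, $G_{pp}=0$, and \eqref{eq:Point} follows.
\end{proof}

The pair~\eqref{eq:Point} is the evolutionary form of a point vector field. Put
\[
Z=c\D_t+\xi\cdot\nabla,\qquad \hat Z=c\hD_t+\sum_{i<n}\xi_S^i\hD_i,\qquad\mbox{so that}\quad
(Zf)_S=\hat Zf_S-R\,(\D_zf)_S .
\]
A prime denotes the derivative of a function of~$t$.

\begin{proposition}\label{pro:Point}
A pair~\eqref{eq:Point} satisfies~\eqref{eq:Det} if and only if
\begin{equation}\label{eq:Param}
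c=c_0+c_1t,\quad \xi=\lambda X+\Omega X+b(t),\quad \mu=c_1-2\lambda,\quad \psi=e(t)-b'(t)\cdot X,
\end{equation}
where $c_0$, $c_1$ and $\lambda$ are constants and $\Omega$ is a constant skew-symmetric matrix, and
\begin{equation}\label{eq:Class}
\Lambda R-\hat Z\Pi-2(c_1-\lambda)\Pi+(\psi_t)_S=0 .
\end{equation}
\end{proposition}

\begin{proof}
Equation~\eqref{eq:DetA} implies $\Delta\psi=0$ and $\p_i\xi^j+\p_j\xi^i=2\lambda\delta_{ij}$ for some function $\lambda(t,X)$.

Let $\Gamma=z-\eta$ and $\mathcal D=\D_t+\nabla\ph\cdot\nabla$. The kinematic condition is $(\mathcal D\Gamma)_S=0$, and \eqref{eq:DetB} is its linearization along $(Q,R)$. On~$S$ the variation of~$\Gamma$ is $-R=Z\Gamma$. Since $\mathcal D$ is tangent to~$S$, the linearization equals $\mathcal DZ\Gamma+N\cdot\nabla Q+R\,\D_z\mathcal D\Gamma$ on~$S$. The last term there is $-Z\mathcal D\Gamma$. Hence \eqref{eq:DetB} is equivalent to $([\mathcal D,Z]\Gamma+N\cdot\nabla Q)_S=0$. Expanding the commutator, we get
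\[
N\cdot(\xi_t+\nabla\psi)+\Phi\,N\cdot\nabla\mu+(2\lambda+\mu-c')\eta_t=0 .
\]
Splitting with respect to $\Phi$, $\eta_t$ and $\hn\eta$ gives $\nabla\mu=0$, $\mu=c'-2\lambda$ and $\nabla\psi=-\xi_t$. So $\lambda$ depends only on~$t$, and $\xi-\lambda X$ is a Killing field $\Omega(t)X+b(t)$. Since $\xi_t$ is the gradient of a harmonic function, $\Omega$ and~$\lambda$ are constant, and $\psi$ has the form in~\eqref{eq:Param}. Conversely, these data satisfy \eqref{eq:DetA} and~\eqref{eq:DetB}.

For such data, direct differentiation gives, for all~$\ph$,
\begin{equation}\label{eq:Identity}
\mathcal DQ=ZH+2(c'-\lambda)H+c''\ph+\psi_t .
\end{equation}
We have $H_S=-\Pi$ and $(ZH)_S=-\hat Z\Pi-aR$. Thus \eqref{eq:DetC} becomes
\[
\Lambda R-\hat Z\Pi-2(c'-\lambda)\Pi+(\psi_t)_S+c''\Phi=0 .
\]
Only the last term contains~$\Phi$. Hence $c''=0$, and what remains is~\eqref{eq:Class}.
\end{proof}

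\section{The inverse problem for pressure laws}\label{sec:Inv}

The possible characteristics are now confined to a family that does not depend on~$\Pi$. The remaining condition is linear in~$\Pi$, so it answers the direct and the inverse problem at the same time.

\begin{theorem}\label{thm:CL}
Let $\cW_\Pi$ be admissible. Passing to characteristics is an isomorphism from $\mathrm{CL}(\cW_\Pi)$ onto the space of functions~$Q$ of the form \eqref{eq:Point},~\eqref{eq:Param} for which
\begin{equation}\label{eq:Inverse}
c_1=(n+2)\lambda\qquad\mbox{and}\qquad \mathsf E(R\,\Pi)+(\psi_t)_S=0 .
\end{equation}
In particular, $\dim\mathrm{CL}(\cW_\Pi)\leqslant\frac12n(n+3)+3$.
\end{theorem}

\begin{proof}
The map is well defined and injective by Proposition~\ref{pro:Char}. By Theorem~\ref{thm:Order} and Proposition~\ref{pro:Point}, every characteristic has the form \eqref{eq:Point},~\eqref{eq:Param} and satisfies~\eqref{eq:Class} with $\Lambda=\Pi_*^\dag$.

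For any~$Q$ of the form \eqref{eq:Point},~\eqref{eq:Param} put
\[
\rho=Q-\psi-cH,\qquad J=Q\nabla\ph-H\xi .
\]
These are Noether currents of the kind given by Luke's variational principle~\cite{Lu}. By~\eqref{eq:Identity}, for all~$\ph$,
\begin{equation}\label{eq:Noether}
\D_t\rho+\Div J=Q\,\Delta\ph+\big(c_1-(n+2)\lambda\big)H .
\end{equation}
If $Q$ is a characteristic, then $Q\Delta\ph$ is a divergence by~\eqref{eq:CharForm}. The function~$H$ is not a divergence, since its Euler--Lagrange expression is $-\Delta\ph$. Hence $c_1=(n+2)\lambda$.

Next, the formula for~$R$ gives $R_*^\dag\Pi=-\hat Z\Pi-(c_1+n\lambda)\Pi$. If $c_1=(n+2)\lambda$, then $c_1+n\lambda=2(c_1-\lambda)$. Since $\mathsf E(R\Pi)=\Pi_*^\dag R+R_*^\dag\Pi$, equation~\eqref{eq:Class} with $\Lambda=\Pi_*^\dag$ is then the second condition in~\eqref{eq:Inverse}. This proves necessity.

Conversely, let \eqref{eq:Inverse} hold. By~\eqref{eq:Noether}, $(\rho,J)$ satisfies the first equation in~\eqref{eq:CL}, and $\p J^n/\p\ph_z=Q$. Its outflow is $\psi_S\eta_t-R\Pi$, which depends only on $t$, $x$ and derivatives of~$\eta$. We have $\mathsf E(\psi_S\eta_t)=-(\psi_t)_S$, so $\mathsf E$ annihilates the outflow by~\eqref{eq:Inverse}. The outflow is therefore a surface divergence, and we obtain a conserved current with characteristic~$Q$.

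Finally, \eqref{eq:Class} expresses $e'-b''\cdot X$ linearly through $c_0$, $\lambda$, $\Omega$ and~$b(t)$. Evaluate it at $n+1$ jets lying over affinely independent points~$X$, leaving $t$ free. This gives a linear system of ordinary differential equations solved for $b''$ and~$e'$. So $Q$ is determined by $c_0$, $\lambda$, $\Omega$, $b(0)$, $b'(0)$ and~$e(0)$, which are $\frac12n(n+3)+3$ constants.
\end{proof}

\begin{corollary}
Let $n\geqslant3$. No pressure law admits a characteristic of order greater than one, and every pressure law admits the mass characteristic~$1$. The energy characteristic~$\ph_t$ is admitted if and only if $\Pi$ is an Euler--Lagrange expression that does not depend explicitly on~$t$. The momentum characteristic $\D_i\ph$ is admitted if and only if $N_i\Pi$ is a divergence in~$x$, and then $t\D_i\ph-X_i$ is admitted as well.
\end{corollary}

\begin{proof}
The first sentence is immediate from Theorem~\ref{thm:CL}. For $Q=\ph_t$ the condition~\eqref{eq:Inverse} reads $(\Pi_*^\dag-\Pi_*)\eta_t=\p\Pi/\p t$. It splits into the Helmholtz condition $\Pi_*^\dag=\Pi_*$ and $\p\Pi/\p t=0$. For each of the last two characteristics it is equivalent to $\mathsf E(N_i\Pi)=0$.
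\end{proof}

\section{Conservation laws of gravity--capillary waves}\label{sec:GC}

Let $\mathbf e_n$ be the vertical unit vector. With $\tilde\ph$ as in~\eqref{eq:Fall}, put $\tilde X=X+\frac12gt^2\mathbf e_n$ and $U=\nabla\ph+gt\,\mathbf e_n$.

\begin{theorem}\label{thm:Main}
Let $n\geqslant2$ and $\Pi=g\eta-\sigma\kappa$.
\begin{enumerate}\itemsep=0ex
\item[\rm(i)] Every generalized symmetry of $\cW_\Pi$ is a point symmetry. The symmetries form a space of dimension $\frac12n(n+3)+4$ if $\sigma=0$, and $\frac12n(n+3)+3$ if $\sigma\ne0$.
\item[\rm(ii)] A basis of $\mathrm{CL}(\cW_\Pi)$ is formed by the conservation laws with the densities
\[
\begin{array}{ll}
\rho=1 & \mbox{(mass)},\\[.5ex]
\rho=U_i & \mbox{(momentum)},\\[.5ex]
\rho=\tilde X_i-tU_i & \mbox{(centre of mass)},\\[.5ex]
\rho=\tilde X_iU_j-\tilde X_jU_i,\quad i<j & \mbox{(angular momentum)},\\[.5ex]
\rho=\frac12|\nabla\ph|^2+gz,\quad T=\sigma W & \mbox{(energy)},\\[.5ex]
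\rho=\tilde X\cdot U+n\tilde\ph-\frac12(n+2)t|U|^2 & \mbox{(virial, only if $\sigma=0$)},
\end{array}
\]
where $i,j=1,\dots,n$ and $T=0$ unless indicated. Hence $\dim\mathrm{CL}(\cW_\Pi)$ equals $\frac12n(n+3)+3$ if $\sigma=0$, and $\frac12n(n+3)+2$ if $\sigma\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\Pi_*^\dag=\Pi_*$, so the same system~\eqref{eq:Det} governs symmetries and characteristics. Its solutions are given by Theorem~\ref{thm:Order} and Proposition~\ref{pro:Point}. The curvature is invariant under rigid motions and has weight~$-1$ under dilations, whence $\kappa_*R-\hat Z\kappa=\lambda\kappa$. Also $R-\hat Z\eta=-\xi^n_S$. Equation~\eqref{eq:Class} becomes
\[
\sigma(2c_1-3\lambda)\kappa+\big(\psi_t-g\xi^n-2(c_1-\lambda)gz\big)_S=0 .
\]
It splits into
\begin{equation}\label{eq:Final}
\sigma(2c_1-3\lambda)=0,\qquad b''=g\Omega\mathbf e_n-g(2c_1-\lambda)\mathbf e_n,\qquad e'=gb_n .
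\end{equation}
The parameters $c_0$, $c_1$, $\lambda$, $\Omega$, $b(0)$, $b'(0)$ and~$e(0)$ are subject only to the first of these equations. This proves~(i).

By Theorem~\ref{thm:CL}, conservation laws correspond to the solutions of~\eqref{eq:Final} with $c_1=(n+2)\lambda$. For $\sigma\ne0$ this forces $c_1=\lambda=0$, and the dimensions in~(ii) follow.

To obtain the densities, put $\tilde H=H+gz$. By \eqref{eq:Identity} and~\eqref{eq:Final}, the current
\[
\rho=Q-c\tilde H,\qquad J=Q\nabla\ph-\tilde H\xi
\]
is conserved. It has characteristic~$Q$ and outflow $\sigma\kappa R$. If $\sigma\ne0$, then $c$ is constant and $\xi$ is a Killing field. In this case the invariance of area gives
\[
\kappa R=-\hD_t(cW)+\sum_{i<n}\hD_i\big(R\,W^{-1}\hD_i\eta-W\xi^i_S\big),
\]
so $T=-\sigma cW$. The listed densities arise when one of $e(0)$, $b_i(0)$, $b_i'(0)$, $\Omega_{ij}$, $c_0$ and~$\lambda$ equals $\pm1$ and the other independent parameters vanish.
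\end{proof}

\begin{corollary}
Three-dimensional gravity waves have exactly twelve linearly independent local conservation laws, and gravity--capillary waves have exactly eleven. In two dimensions the numbers are eight and seven.
\end{corollary}

\begin{remark}
The result can be stated for surface densities alone, as in~\cite{BO}. Each listed~$\rho$ has the form $\Div\Theta$ with $\Theta\in\cB^n$, because $|\nabla\ph|^2=\Div(\ph\nabla\ph)$ and $\tilde X\cdot U+n\tilde\ph=\Div(\tilde\ph\tilde X)$, the other terms being evident divergences. The law is thus equivalent to one with $\rho=0$ and the surface density $T+\Theta_S\cdot N$. A trivial current with $\rho=0$ has a surface density of the form $K_S\cdot N+\dv L$, where $K\in\cB^n$, $\Div K=0$ and $L\in\cS^{n-1}$. Hence every conserved surface density is a linear combination of the listed ones up to terms of this form.
\end{remark}

\begin{example}
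Let $\Pi=g\eta+\sum_s\Pi_s$ be a finite sum, where each $\Pi_s\ne0$ is a time-independent Euler--Lagrange expression that is invariant under rigid motions and has weight $-s<0$ under dilations. Surface tension has $s=1$, and the bending energy $\int\kappa^2W\,{\rm d}x$ of an elastic sheet gives $s=3$. The computation above replaces the first equation in~\eqref{eq:Final} by $2c_1=(s+2)\lambda$ for each~$s$. Such hydroelastic waves therefore have exactly $\frac12n(n+3)+2$ conservation laws, unless $s=2n+2$ is the only value present. In that exceptional case the virial law survives.
\end{example}

\section{Research perspective}\label{sec:Persp}

The classification covers all densities that are smooth functions of $t$, $X$ and finitely many space and time derivatives of $\ph$ and~$\eta$. In the Hamiltonian variables $(\eta,\Phi)$ this includes the image $\ph_N$ of~$\Phi$ under the Dirichlet--Neumann operator and all its space and time derivatives. It does not include general iterates of that operator, the stream function, or densities with singularities. In particular, Theorem~\ref{thm:Main} neither confirms nor excludes nonlocal constants of motion such as those of~\cite{DDLZ}.

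For $n=2$ we used rotational invariance in Lemma~\ref{lem:Plane}. We do not know whether Theorem~\ref{thm:Order} holds for every pressure law in the plane. Interfaces between two fluids and waves with constant vorticity also split into a linear equation in the bulk and an underdetermined system on the surface, so the same method may apply to them.

\end{document}
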